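\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title[The first eigenvalue under spectral Ricci bounds]
{Lower bounds for the first eigenvalue under nonnegative Ricci curvature in the spectral sense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{58J50, 35P15, 53C21, 53C23}
\keywords{Eigenvalue estimates, spectral Ricci curvature, gradient comparison, drawstrings}

\begin{abstract}
We show that the Zhong--Yang inequality $\lambda_1\ge\pi^2/D^2$ does not extend to closed $n$-manifolds on which $-\gamma\Delta+\Ric$ is a nonnegative operator, for any $n\ge2$ and any $\gamma>0$. If $n\ge4$ or $\gamma\ge n/(n-1)$, then the diameter $D$ gives no positive lower bound for $\lambda_1$ at all. In fact, for $n\ge 4$, every Riemannian distance on $\Sph^n$ is a uniform limit of distances of such metrics. We then prove a substitute: for $\gamma\le1/4$ one has $\lambda_1\ge(1-16\gamma)\pi^2/D_p^2$, where $D_p$ is the normalized $L^p$ diameter and $p=1/\gamma$. The loss of order $\gamma$ is optimal, and for $n\ge4$ so is the order of the exponent. The proof rests on an integral gradient comparison with a damped oscillator. Letting $\gamma\to0$ recovers the theorem of Zhong and Yang.
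\end{abstract}

\maketitle

\section{Introduction and Main Results}

Throughout, $(M^n,g)$ is a closed connected Riemannian manifold of dimension $n\ge2$, with diameter $D$ and volume measure $d\mu$. The first nonzero eigenvalue of its Laplacian is
\[
\lambda_1=\inf\left\{\frac{\int_M|\nabla u|^2d\mu}{\int_Mu^2d\mu}:\ u\in W^{1,2}(M)\setminus\{0\},\ \int_Mu\,d\mu=0\right\}.
\]
Li and Yau \cite{LY} bounded $\lambda_1$ from below by means of the diameter and a lower bound for the Ricci curvature. In nonnegative curvature the best constant was found by Zhong and Yang \cite{ZY}.

\begin{theorem}[Zhong--Yang]\label{ZY}
If $\Ric\ge0$, then $\lambda_1\ge\pi^2/D^2$.
\end{theorem}

Kr\"oger \cite{Kr} and Bakry and Qian \cite{BQ} later obtained this inequality by comparing the gradient of an eigenfunction with that of a one-dimensional model. Andrews and Clutterbuck \cite{AC} derived it from a two-point maximum principle. The inequality also tolerates some negative curvature. It holds with a constant close to $\pi^2$ if the negative part of the Ricci curvature is small in $L^q$ for some $q>n/2$, by Ramos Oliv\'e, Seto, Wei and Zhang \cite{RSWZ}, or small in the Kato sense, by Rose and Wei \cite{RW}.

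Another way of relaxing the curvature hypothesis arises from the stability inequality for minimal hypersurfaces. Let $\rho_g(x)$ be the smallest eigenvalue of the Ricci tensor at $x$. For $\gamma>0$, put
\[
\Lambda_\gamma(g)=\inf_{\zeta\ne0}\frac{\int_M\left(\gamma|\nabla\zeta|^2+\rho_g\zeta^2\right)d\mu}{\int_M\zeta^2d\mu}.
\]
One says that $g$ has \emph{nonnegative Ricci curvature in the spectral sense} if $\Lambda_\gamma(g)\ge0$. This condition is invariant under scaling and becomes stronger as $\gamma$ decreases. It holds for all $\gamma>0$ exactly when $\Ric\ge0$.

Several comparison theorems remain true, in their sharp form, under spectral bounds. Antonelli and Xu \cite{AX} proved the following version of Bishop's theorem.

\begin{theorem}[Antonelli--Xu]\label{AX}
Let $n\ge3$ and $\gamma\le\frac{n-1}{n-2}$. If $\Lambda_\gamma(g)\ge n-1$, then $\vol(M,g)\le\vol(\Sph^n)$, with equality only for the unit sphere.
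\end{theorem}

The splitting theorem for manifolds with two ends holds when $\gamma<4/(n-1)$, by Antonelli, Pozzetta and Xu \cite{APX} and by Catino, Mari, Mastrolia and Roncoroni \cite{CMMR}. Carron and Rose \cite{CR} proved an eigenvalue bound of Lichnerowicz type. See \cite{ALS,MP,Ru} for more recent results on rigidity and flexibility. For surfaces and $\gamma<2$, Xu \cite{Xu} bounded the Cheeger constant from below by a multiple of $1/D$, and hence $\lambda_1$ by a multiple of $1/D^2$.

To our knowledge, it has not been decided whether Theorem \ref{ZY} belongs on this list. In dimensions above two, it has not even been known whether it holds with a smaller constant when $\gamma$ is small. To state the answer, define
\[
c(n,\gamma)=\inf\left\{\lambda_1D^2:\ \dim M=n,\ \Lambda_\gamma(g)\ge0\right\}.
\]

\begin{theorem}\label{negative}
Let $n\ge2$ and $\gamma>0$.
\begin{itemize}
\item[(i)] If $n\ge4$, then $c(n,\gamma)=0$.
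\item[(ii)] If $\gamma\ge\frac n{n-1}$, then $c(n,\gamma)=0$.
\item[(iii)] In all cases, $c(n,\gamma)<\pi^2$.
\end{itemize}
The examples are metrics on $\Sph^n$ with $\Lambda_\gamma>0$.
\end{theorem}

Thus the sharp inequality fails for every pair $(n,\gamma)$. Together with \cite{Xu}, the theorem also decides whether $c(n,\gamma)$ is positive, except when $n=3$ and $\gamma<3/2$. We do not know whether it is positive in that range.

Part (i) is a consequence of the next theorem, which says that distances can be shortened at will with almost no effect on $\Lambda_\gamma$.

\begin{theorem}\label{flexible}
Let $n\ge4$ and $\gamma>0$, and let $h\le g$ be two Riemannian metrics on $M^n$. There are smooth metrics $g_j$, conformal to $g$, such that $d_{g_j}\to d_h$ uniformly on $M\times M$, while
\[
\Lambda_\gamma(g_j)\to\Lambda_\gamma(g),\qquad \lambda_1(g_j)\to\lambda_1(g),\qquad \vol(M,g_j)\to\vol(M,g).
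\]
\end{theorem}

\begin{corollary}\label{cor}
Let $n\ge4$ and $\gamma>0$.
\begin{itemize}
\item[(i)] For each $\eps>0$, every Riemannian distance on $M^n$ is a uniform limit of distances of metrics with $\Lambda_\gamma>-\eps$. If $M$ admits a metric with $\Ric>0$, one can require $\Lambda_\gamma>0$.
\item[(ii)] There are metrics on $\Sph^n$ with $\Lambda_\gamma=n-1$ whose volumes tend to $\vol(\Sph^n)$ and whose diameters tend to zero. In particular, the equality case of Theorem \ref{AX} is not stable in the Gromov--Hausdorff sense.
\end{itemize}
\end{corollary}

The metrics $g_j$ are obtained by shrinking $g$ along a long curve. This idea comes from the study of scalar curvature. It is due to Lee, Naber and Neumayer \cite{LNN}, and such curves are called drawstrings by Kazaras and Xu \cite{KX}. Lee and Topping \cite{LT} used it to prove a density theorem for metrics of positive scalar curvature. Theorem \ref{flexible} shows that drawstrings are compatible with a spectral bound on the full Ricci tensor, however small $\gamma$ is.

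To recover an eigenvalue estimate one has to measure the size of $M$ differently. For $p>1$, let
\[
D_p=\sup\left\{\osc_MU:\ U\in C^\infty(M),\ \frac1{\vol(M)}\int_M|\nabla U|^pd\mu\le1\right\},
\]
where $\osc_M U=\max_MU-\min_MU$. Up to the factor $\vol(M)^{1/p}$, this is the diameter for the distance $d_p$ used in \cite{LNN}. It scales like a length, is finite for $p>n$, and decreases to $D$ as $p\to\infty$. Our main positive result is the following.

\begin{theorem}\label{main}
Let $0<\gamma\le1/4$ and $p=1/\gamma$. If $\Lambda_\gamma(g)\ge0$, then
\begin{equation}\label{mainineq}
\lambda_1\ \ge\ (1-3\gamma)e^{-4\pi\gamma}\,\frac{\pi^2}{D_p^2}\ \ge\ (1-16\gamma)\frac{\pi^2}{D_p^2}.
\end{equation}
\end{theorem}

The constants do not depend on the dimension, although the estimate has content only for $\gamma<1/n$, when $D_p$ is finite. If $\Ric\ge0$, we may let $\gamma\to0$ and obtain Theorem \ref{ZY}. Both of the ways in which \eqref{mainineq} is weaker than Theorem \ref{ZY} are necessary, and both have the correct order in $\gamma$.

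\begin{theorem}\label{optimal}\
\begin{itemize}
\item[(i)] For $n\ge4$ there is a constant $K_n$ with the following property. If $0<\gamma\le1$ and $K_n/\gamma\le p<\infty$, then the infimum of $\lambda_1D_p^2$ over metrics on $\Sph^n$ with $\Lambda_\gamma>0$ is zero.
\item[(ii)] For $n\ge2$ and all sufficiently small $\gamma>0$, there is a metric on $\Sph^n$ with $\Lambda_\gamma>0$ and $\lambda_1D_{1/\gamma}^2\le(1-\gamma/5)\pi^2$.
\end{itemize}
\end{theorem}

We end the introduction with an outline of the arguments.

Section 2 treats dimensions $n\ge4$. There a curve has codimension at least three, so a Hardy inequality holds around it. This inequality absorbs all the curvature created by a conformal factor that varies slowly in the logarithm of the distance to the curve. This proves Theorem \ref{flexible}, Corollary \ref{cor}, and part (i) of Theorems \ref{negative} and \ref{optimal}.

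Section 3 contains the gradient estimate. As in \cite{Kr,BQ}, we compare an eigenfunction with an increasing solution of a model equation. A uniform pointwise comparison is ruled out by Theorem \ref{negative}. We prove a comparison in $L^p$ instead, by writing the Bochner formula in divergence form.

In Section 4 we solve the model equation and fit its range to that of the eigenfunction. Theorem \ref{main} is then proved in Section 5.

In Section 6 we turn weighted intervals into thin rotationally symmetric spheres. This gives the remaining parts of Theorems \ref{negative} and \ref{optimal}.

\section{The case $n\ge4$}

In this section $n\ge4$, $\Gamma\subset M$ is a smooth embedded closed curve, and $r=d_g(\cdot,\Gamma)$. Unmarked integrals, norms and derivatives refer to $g$, and
\[
\|\psi\|^2=\int_M\left(|\nabla\psi|^2+\psi^2\right).
\]
The letter $C$ denotes constants that may depend on all the fixed data, including $\Gamma$, but not on the small parameter $\delta$.

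Near $\Gamma$ we use Fermi coordinates $(t,y)$, where $t$ is arclength and $y\in\R^{n-1}$ refers to a parallel normal frame. In these coordinates $r=|y|$, and $g=(1+O(r))(dt^2+|dy|^2)$ as quadratic forms. For small $r>0$,
\begin{equation}\label{dist}
\Delta r=\frac{n-2}r+O(1),\qquad|\nabla^2r|\le\frac nr.
\end{equation}
Fix a smooth $\beta:\R\to[0,1]$ with $\beta=0$ on $(-\infty,1]$ and $\beta=1$ on $[2,\infty)$. For small $\delta$, the function $\chi_\delta=\beta(\log r/\log\delta)$ is smooth. It equals $1$ for $r\le\delta^2$, vanishes for $r\ge\delta$, and satisfies
\begin{equation}\label{cutoff}
r|\nabla\chi_\delta|+r^2|\nabla^2\chi_\delta|\le\frac C{|\log\delta|}.
\end{equation}

We need Hardy's inequality with a constant that is independent of the curve.

\begin{lemma}\label{hardy}
There is $\delta_0=\delta_0(g,\Gamma)>0$ such that
\[
\int_{\{r<\delta_0\}}\frac{\psi^2}{r^2}\le33\,\|\psi\|^2\qquad\text{for all }\psi\in W^{1,2}(M).
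\]
\end{lemma}

\begin{proof}
We may assume that $\psi$ is smooth. By \eqref{dist}, there is $a>0$ such that
\[
\dv(r^{-1}\nabla r)=\frac{n-3}{r^2}+O(r^{-1})\ge\frac1{2r^2}\qquad\text{for }0<r<a.
\]
Suppose first that $\psi$ is supported in $\{r<a\}$. Multiply by $\psi^2$ and integrate by parts over $\{r>s\}$. The boundary term is $O(s^{n-3})$, so letting $s\to0$ gives $\int\psi^2/r^2\le4\int|\psi||\nabla\psi|/r$. Therefore
\begin{equation}\label{h0}
\int\frac{\psi^2}{r^2}\le16\int|\nabla\psi|^2.
\end{equation}
With a fixed cutoff, this implies $\int_M\psi^2/r^2\le C\|\psi\|^2$ for arbitrary $\psi$. Now apply \eqref{h0} to $\chi_\delta\psi$ and use \eqref{cutoff}:
\[
\int_{\{r<\delta^2\}}\frac{\psi^2}{r^2}\le32\int|\nabla\psi|^2+\frac C{|\log\delta|^2}\|\psi\|^2.
\]
Take $\delta$ small and $\delta_0=\delta^2$.
\end{proof}

\begin{lemma}\label{conformal}
Let $\delta\le\delta_0$. Let $f\le0$ be a smooth function that vanishes for $r\ge\delta$ and satisfies
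\[
|\nabla^2f|+|\nabla f|^2\le\eta\,r^{-2}.
\]
Put $\tilde g=e^{2f}g$, and for $\zeta\in W^{1,2}(M)$ put $\psi=e^{(n-2)f/2}\zeta$. Then
\begin{gather}
\left|\int|\nabla\zeta|_{\tilde g}^2\,d\mu_{\tilde g}-\int|\nabla\psi|^2\right|
+\left|\int\rho_{\tilde g}\zeta^2d\mu_{\tilde g}-\int\rho_g\psi^2\right|\le B_n\eta\,\|\psi\|^2,\label{c1}\\
\left|\int\zeta^2d\mu_{\tilde g}-\int\psi^2\right|\le33\,\delta^2\|\psi\|^2,\label{c2}
\end{gather}
where $B_n\ge1$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $k=(n-2)/2$. An integration by parts gives
\[
\int|\nabla\zeta|_{\tilde g}^2\,d\mu_{\tilde g}=\int|\nabla\psi-k\psi\nabla f|^2
=\int|\nabla\psi|^2+\int\left(k\Delta f+k^2|\nabla f|^2\right)\psi^2.
\]
Next, $\int\rho_{\tilde g}\zeta^2d\mu_{\tilde g}=\int e^{2f}\rho_{\tilde g}\psi^2$. Here $e^{2f}\rho_{\tilde g}$ is the smallest eigenvalue, with respect to $g$, of
\[
\Ric_{\tilde g}=\Ric_g-(n-2)(\nabla^2f-df\otimes df)-\left(\Delta f+(n-2)|\nabla f|^2\right)g.
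\]
Hence the left side of \eqref{c1} is at most a dimensional multiple of $\eta\int_{\{r<\delta\}}\psi^2/r^2$. The left side of \eqref{c2} equals $\int(1-e^{2f})\psi^2$, which is at most $\delta^2\int_{\{r<\delta\}}\psi^2/r^2$. Both estimates now follow from Lemma \ref{hardy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flexible}]
Fix $\eps>0$ and a finite set $\{x_i\}$ that is $\eps$-dense for $d_g$. Concatenate $h$-minimizing geodesics to form a loop that contains one such geodesic from $x_i$ to $x_k$ for every pair $(i,k)$. Round off the corners, and remove the self-intersections by a $C^1$-small perturbation, which is possible since $n\ge3$. We obtain a smooth embedded closed curve $\Gamma$ with the following property. For every $(i,k)$, it contains an arc of $h$-length at most $d_h(x_i,x_k)+\eps$ whose endpoints lie within $g$-distance $\eps$ of $x_i$ and $x_k$.

Let $P$ be the nearest point projection onto $\Gamma$, defined near $\Gamma$. On $\Gamma$ define $F=\log|\partial_t|_h$. Since $h\le g$, we have $F\le0$. For small $\delta$, set
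\[
f_\delta=\chi_\delta\cdot(F\circ P),\qquad g_\delta=e^{2f_\delta}g.
\]
Then $g_\delta\le g$, and $g_\delta$ and $h$ induce the same length on $\Gamma$. It is clear that $\vol(M,g_\delta)\to\vol(M,g)$ as $\delta\to0$.

\emph{Eigenvalues.} By \eqref{cutoff}, Lemma \ref{conformal} applies with $\eta=C/|\log\delta|$. Consider the numerator $a_\delta$ and the denominator $b_\delta$ of the Rayleigh quotient of $-\Delta_{g_\delta}$, or of $-\gamma\Delta_{g_\delta}+\rho_{g_\delta}$, as quadratic forms in $\psi$. By \eqref{c1} and \eqref{c2}, they converge in operator norm on $W^{1,2}(M,g)$ to the corresponding forms $a,b$ of $g$.

Each eigenvalue therefore converges. Indeed, let $\nu$ be the $k$-th eigenvalue of $(a,b)$. Testing on the span of the first $k$ eigenfunctions shows that the $k$-th eigenvalue of $(a_\delta,b_\delta)$ is at most $\nu+o(1)$. If $\nu'<\nu$, then $a-\nu'b$ is coercive for $\|\cdot\|$ on the $L^2$-orthogonal complement of the first $k-1$ eigenfunctions. So is $a_\delta-\nu'b_\delta$ for small $\delta$, and the min-max principle gives the lower bound $\nu'$. In particular, $\lambda_1(g_\delta)\to\lambda_1(g)$ and $\Lambda_\gamma(g_\delta)\to\Lambda_\gamma(g)$.

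\emph{Distances.} Given $x,x'\in M$, choose $x_i$ and $x_k$ within $g$-distance $\eps$ of them, and travel along the corresponding arc of $\Gamma$. This shows that
\begin{equation}\label{upper}
d_{g_\delta}(x,x')\le d_h(x_i,x_k)+5\eps\le d_h(x,x')+7\eps.
\end{equation}
For the reverse inequality we collapse the tube $\{r\le\delta\}$ onto $\Gamma$. Let $\sigma(r)=(r-\delta)_+/(1-\sqrt\delta)$ for $0\le r\le\sqrt\delta$. Then $\sigma(\sqrt\delta)=\sqrt\delta$ and $0\le r-\sigma(r)\le\delta$. Define a Lipschitz map $\Phi:M\to M$ by
\[
\Phi(t,y)=\left(t,\sigma(|y|)\,y/|y|\right)\quad\text{for }r\le\sqrt\delta,
\]
and let $\Phi$ be the identity elsewhere. This does not depend on the normal frame, and it moves points by at most $\delta$.

On $\{r<\delta\}$ we have $\Phi=P$ and $F\circ P\le f_\delta$, so that
\[
|d\Phi(X)|_h=e^{F\circ P}|dP(X)|_g\le(1+C\delta)|X|_{g_\delta}.
\]
On $\{r>\delta\}$ we have $g_\delta=g$, and almost everywhere
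\[
|d\Phi(X)|_h\le|d\Phi(X)|_g\le(1+C\sqrt\delta)|X|_{g_\delta}.
\]
Consequently
\begin{equation}\label{lower}
d_h(x,x')\le2\delta+(1+C\sqrt\delta)\,d_{g_\delta}(x,x')\le d_{g_\delta}(x,x')+C\sqrt\delta.
\end{equation}
To finish, take $\eps=1/j$, and then choose $\delta=\delta_j$ small enough for the resulting curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}(i) and Corollary \ref{cor}]
Apply Theorem \ref{flexible} to the unit round metric $g$ on $\Sph^n$ and $h=\eps^2g$, and let $\eps\to0$. A diagonal sequence satisfies
\[
\Lambda_\gamma\to n-1,\qquad\lambda_1\to n,\qquad\vol\to\vol(\Sph^n),\qquad D\to0.
\]
This proves Theorem \ref{negative}(i). Rescaling by factors that tend to $1$ gives Corollary \ref{cor}(ii).

For Corollary \ref{cor}(i), let $h$ be given and take $g=R^2g_0$, where $g_0$ is any metric on $M$. For large $R$ we have $g\ge h$ and $\Lambda_\gamma(g)=R^{-2}\Lambda_\gamma(g_0)>-\eps$. If $\Ric_{g_0}>0$, then $\Lambda_\gamma(g)>0$. Now apply Theorem \ref{flexible}.
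\end{proof}

To make $D_p$ small as well, we let the conformal factor decay like a small power of $r$.

\begin{proof}[Proof of Theorem \ref{optimal}(i)]
Let $g$ be the unit round metric on $\Sph^n$, and let $\Gamma$ be an $\eps$-dense smooth embedded closed curve. Put
\[
\alpha=\frac{\gamma}{2(n+4)B_n},\qquad K_n=n+2(n-1)(n+4)B_n.
\]
The hypothesis $p\ge K_n/\gamma$ then gives $\alpha(p-n)\ge n-1$.

For $j\ge2$, choose a smooth $\theta_j:\R\to(-\infty,0]$ with $0\le\theta_j'\le1$ and $|\theta_j''|\le2$, such that $\theta_j=0$ on $[0,\infty)$, $\theta_j'=1$ on $[-j,-1]$, and $\theta_j'=0$ on $(-\infty,-j-1]$. Fix a small $\delta\le\delta_0$, independent of $j$, and define
\[
f_j=\alpha\,\theta_j(\log(r/\delta)),\qquad g_j=e^{2f_j}g.
\]
By \eqref{dist}, Lemma \ref{conformal} applies with $\eta=(n+4)\alpha$. Since $\gamma\le1\le\rho_g$, it gives
\[
\int\left(\gamma|\nabla\zeta|_{g_j}^2+\rho_{g_j}\zeta^2\right)d\mu_{g_j}\ge(\gamma-B_n\eta)\|\psi\|^2=\frac\gamma2\|\psi\|^2.
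\]
Thus $\Lambda_\gamma(g_j)>0$. Let $z$ be a coordinate function on $\Sph^n$. Since $f_j\le0$ and $f_j=0$ for $r\ge\delta$, we have, for $\delta$ small,
\[
\lambda_1(g_j)\le\frac{\int|\nabla z|^2}{\inf_{c\in\R}\int_{\{r\ge\delta\}}(z-c)^2}\le2n.
\]

As $\eps$ is arbitrary, it remains to prove that
\begin{equation}\label{dpsmall}
\limsup_{j\to\infty}D_p(g_j)\le C(n,p)\,\eps^{1-n/p}.
\end{equation}
Let $U_j$ be admissible in the definition of $D_p(g_j)$, with $\min U_j=0$. Then
\begin{equation}\label{weighted}
\int e^{-(p-n)f_j}|\nabla U_j|^p\le\vol(\Sph^n,g_j)\le\vol(\Sph^n,g).
\end{equation}
The weight on the left is at least $1$. By Morrey's inequality, every subsequence of $U_j$ has a further subsequence that converges uniformly, and weakly in $W^{1,p}$, to a function $U$. The H\"older seminorm of $U$ of exponent $1-n/p$ is at most $C(n,p)$.

For $\delta e^{-j}\le r\le\delta/e$ we have $f_j\le\alpha\log(er/\delta)$, so the weight in \eqref{weighted} is at least $(er/\delta)^{1-n}$ there. Weak lower semicontinuity and monotone convergence give
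\[
\int_{\{|y|<\delta/e\}}|y|^{1-n}\left(\int_0^L|\partial_tU(t,y)|^pdt\right)dy<\infty,
\]
where $L$ is the length of $\Gamma$. The function $|y|^{1-n}$ is not integrable near the origin of $\R^{n-1}$. Hence there are $y_k\to0$ for which $U(\cdot,y_k)$ is absolutely continuous and the inner integral tends to zero. By continuity, $U$ is constant on $\Gamma$. Since $\Gamma$ is $\eps$-dense, $\osc U\le C(n,p)\eps^{1-n/p}$. This proves \eqref{dpsmall}.
\end{proof}

\section{Integral Gradient Estimates of Eigenfunctions}

From now on $n\ge2$ is arbitrary. In this section we scale the metric so that the eigenvalue under consideration equals $1$. The model equation is
\begin{equation}\label{ODE}
\vp''+b\,\vp'+\vp=0,\qquad0\le b\le\sqrt2.
\end{equation}
To a solution we associate the function
\begin{equation}\label{E}
E=(\vp')^2-\vp\vp''=\left(\vp'+\frac b2\vp''\right)^2+\left(1-\frac{b^2}4\right)(\vp'')^2.
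\end{equation}
It is positive wherever $\vp'\ne0$, and the restriction on $b$ gives
\begin{equation}\label{Ebound}
(\vp'')^2\le2E.
\end{equation}

\begin{theorem}[Gradient comparison in $L^p$]\label{gradient}
Let $0<\gamma\le1/4$ and $p=1/\gamma$, and assume that $\Lambda_\gamma(g)\ge0$. Let $\Delta u=-u$ on $M$. Suppose that $\vp$ solves \eqref{ODE} on an open interval $I$, with $\vp'>0$ on $I$ and $u(M)\subset\vp(I)$. Then $v=\vp^{-1}(u)$ satisfies
\[
\int_ME(v)|\nabla v|^pd\mu\le(1-3\gamma)^{-p/2}\int_ME(v)\,d\mu.
\]
\end{theorem}

\begin{proof}
The function $v$ is smooth, and $q=|\nabla v|$ is Lipschitz. Below, $\vp$, its derivatives and $E$ are evaluated at $v$. The equation for $u=\vp(v)$ reads $\vp'\Delta v+\vp''q^2=-\vp$. Let $T=\vp/\vp'$. Then $T'=E/(\vp')^2$ and $b+T=-\vp''/\vp'$, so that
\[
\Delta v=(b+T)q^2-T.
\]
Differentiating this along $\nabla v$, we get
\[
\langle\nabla v,\nabla\Delta v\rangle=\frac E{(\vp')^2}(q^2-1)q^2-\frac{\vp''}{\vp'}\langle\nabla v,\nabla q^2\rangle.
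\]
Insert this in the Bochner formula and multiply by $(\vp')^2$. The last term combines with $\frac12(\vp')^2\Delta q^2$ to form a divergence:
\begin{equation}\label{bochner}
\frac12\dv\left((\vp')^2\nabla q^2\right)=(\vp')^2\left(|\nabla^2v|^2+\Ric(\nabla v,\nabla v)\right)+E\,(q^2-1)q^2.
\end{equation}
Multiply \eqref{bochner} by $q^{p-2}$, which is Lipschitz because $p\ge4$, and integrate by parts. Since $|\nabla^2v|\ge|\nabla q|$ almost everywhere, we obtain
\begin{equation}\label{integrated}
(p-1)\int_M(\vp')^2q^{p-2}|\nabla q|^2+\int_ME\,(q^2-1)q^p\le-\int_M\rho_g\,(\vp')^2q^p.
\end{equation}

Now apply the curvature hypothesis to $\zeta=\vp'q^{p/2}$. Using $|X+Y|^2\le3|X|^2+\frac32|Y|^2$, we find
\[
-\int_M\rho_g\zeta^2\le\gamma\int_M|\nabla\zeta|^2
\le\frac{3\gamma p^2}4\int_M(\vp')^2q^{p-2}|\nabla q|^2+\frac{3\gamma}2\int_M(\vp'')^2q^{p+2}.
\]
We have $3\gamma p^2/4=3p/4\le p-1$, so the first term on the right is absorbed by the left side of \eqref{integrated}. The second term is estimated by \eqref{Ebound}. What remains is
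\[
(1-3\gamma)\int_ME\,q^{p+2}\le\int_ME\,q^p.
\]
Write $I_k=\int_MEq^k\big/\int_ME$. By H\"older's inequality, $I_p^{1+2/p}\le I_{p+2}\le I_p/(1-3\gamma)$. Therefore $I_p\le(1-3\gamma)^{-p/2}$.
\end{proof}

\section{The One-dimensional Equation}

Let $\omega=\sqrt{1-b^2/4}$. The solution of \eqref{ODE} with $\vp(0)=-1$ and $\vp'(0)=0$ is
\[
\vp_b(t)=-e^{-bt/2}\left(\cos\omega t+\frac b{2\omega}\sin\omega t\right),\qquad
\vp_b'(t)=\frac{e^{-bt/2}\sin\omega t}\omega.
\]
On $[0,\pi/\omega]$ it increases from $-1$ to
\[
m(b)=e^{-b\pi/(2\omega)}.
\]
As in \cite{Kr,BQ}, we use the free parameter to match the range of an eigenfunction. An exact match for a very asymmetric eigenfunction would force $b$ to approach $2$, where \eqref{Ebound} is lost. The next proposition shows that one may stop at $b=\sqrt2$.

\begin{prop}\label{model}
For every $m\in(0,1]$ there is $b\in[0,\sqrt2]$ such that
\begin{itemize}
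\item[(i)] $m\le m(b)$;
\item[(ii)] the point $t\in[0,\pi/\omega]$ with $\vp_b(t)=m$ satisfies $t\ge\pi$;
\item[(iii)] the function $E$ associated with $\vp_b$ satisfies $e^{-2\pi}\le E\le1$ on $[0,\pi/\omega]$.
\end{itemize}
\end{prop}

\begin{proof}
The function $m(b)$ is continuous, with $m(0)=1$ and $m(\sqrt2)=e^{-\pi}$. If $m\ge e^{-\pi}$, choose $b$ with $m(b)=m$. Then $t=\pi/\omega\ge\pi$.

If $m<e^{-\pi}$, choose $b=\sqrt2$. In this case $\omega=1/\sqrt2$, and the first zero of $\vp_b$ is at $3\sqrt2\,\pi/4>\pi$. Since $m>0$, the point $t$ lies beyond this zero. This proves (i) and (ii).

By \eqref{ODE}, we have $E'=\vp'\vp''-\vp\vp'''=-bE$, and $E(0)=1$. Hence $E(t)=e^{-bt}$. Since $b\pi/\omega\le2\pi$, part (iii) follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
The hypothesis and the product $\lambda_1D_p^2$ are invariant under scaling, so we may assume that $\lambda_1=1$. A first eigenfunction $u$ changes sign. After multiplying it by a nonzero constant, we have $\min u=-1$ and $\max u=m\in(0,1]$. Choose $b$ as in Proposition \ref{model}.

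For $0<s<1$, the eigenfunction $su$ takes its values in $(-1,m(b))$. Theorem \ref{gradient} therefore applies to $v_s=\vp_b^{-1}(su)$, with $I=(0,\pi/\omega)$. Combined with Proposition \ref{model}(iii), it gives
\[
\frac1{\vol(M)}\int_M|\nabla v_s|^pd\mu\le e^{2\pi}(1-3\gamma)^{-p/2}.
\]
Since $1/p=\gamma$, the definition of $D_p$ yields
\[
\osc_Mv_s\le e^{2\pi\gamma}(1-3\gamma)^{-1/2}D_p.
\]
As $s\to1$, the left side tends to $\vp_b^{-1}(m)$, which is at least $\pi$ by Proposition \ref{model}(ii). This is the first inequality in \eqref{mainineq}. The second follows from $e^{-x}\ge1-x$ and $3+4\pi<16$.
\end{proof}

\section{Rotationally Symmetric Examples}

Thin warped products with capped ends are the usual test for the sharpness of diameter estimates; see \cite[Section 5]{AC}. Under a spectral hypothesis the caps play an additional role. Their large positive curvature imposes a Dirichlet condition on the operator $-\gamma\Delta+\rho_g$, whereas the Laplacian still sees a Neumann condition. For surfaces, related examples concerning isoperimetric inequalities appear in \cite{Xu}.

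Let $w$ be a smooth positive function on $[-\ell,\ell]$, and let $A=w^{n-1}$. Define
\[
J(\zeta)=\int_{-\ell}^\ell\left(\gamma(\zeta')^2-(n-1)\frac{w''}w\zeta^2\right)A\,dt.
\]
Denote by $\nu(A)$ the first nonzero Neumann eigenvalue of $-A^{-1}(A\zeta')'$ on $[-\ell,\ell]$.

\begin{prop}\label{caps}
Suppose that $J(\zeta)>0$ for all nonzero $\zeta\in W_0^{1,2}(-\ell,\ell)$. Fix $p>n$ and $\tau>0$. Then there is a metric on $\Sph^n$ with $\Lambda_\gamma>0$ and
\[
\lambda_1\le\nu(A)+\tau,\qquad D\le2\ell+\tau,\qquad D_p\le2\ell\left(\frac{\max A}{\min A}\right)^{1/p}+\tau.
\]
\end{prop}

\begin{proof}
By compactness, $J$ is coercive on $W_0^{1,2}$. We first reduce to the case where $w$ is constant near each endpoint. A cutoff achieves this by changing $w$ only within distance $\eta$ of the endpoints. The change in $w$ is $O(\eta)$, and the new second derivative is $O(1/\eta)$. For $\zeta\in W_0^{1,2}$, the integral of $\zeta^2$ over these two intervals is at most $\eta^2\int(\zeta')^2$. Hence $J(\zeta)$ changes by $O(\eta)\int(\zeta')^2$, and $J$ remains coercive for small $\eta$. The quantities $\nu(A)$, $\max A$ and $\min A$ change by $O(\eta)$.

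Every $\zeta\in W^{1,2}(-\ell,\ell)$ is the sum of an affine function and an element of $W_0^{1,2}$. By coercivity and Young's inequality, there is therefore a constant $N$ such that
\begin{equation}\label{robin}
J(\zeta)+N\left(\zeta(-\ell)^2+\zeta(\ell)^2\right)>0\qquad\text{for all nonzero }\zeta\in W^{1,2}(-\ell,\ell).
\end{equation}

Fix a smooth concave function $s$ on an interval $[0,x_0]$, with $s(x)=\sin x$ near $0$ and $s=1$ near $x_0$. The metric $\hat g=dx^2+s^2g_{\Sph^{n-1}}$ on the closed $n$-ball $B$ has nonnegative sectional curvature. It is round near the center and cylindrical near the boundary. Consider the cylinder
\[
[-\ell,\ell]\times\Sph^{n-1},\qquad dt^2+\eps^2w^2g_{\Sph^{n-1}},
\]
and attach a copy of $(B,\eps^2w(\pm\ell)^2\hat g)$ at $t=\pm\ell$. This produces a smooth rotationally symmetric metric $g_\eps$ on $\Sph^n$.

\emph{Curvature.} On the cylinder, the eigenvalues of the Ricci tensor are
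\[
-(n-1)\frac{w''}w\qquad\text{and}\qquad-\frac{w''}w+(n-2)\frac{\eps^{-2}-(w')^2}{w^2}.
\]
They agree if $n=2$, and the first is the smaller one if $n\ge3$ and $\eps$ is small. The ground state $\zeta>0$ of $-\gamma\Delta+\rho_{g_\eps}$ is unique up to a factor, and so it is rotationally symmetric. The cylinder contributes $\eps^{n-1}\vol(\Sph^{n-1})J(\zeta)$ to its energy.

On $(B,\hat g)$ we have $\rho_{\hat g}\ge0$ and $\rho_{\hat g}\not\equiv0$. Thus $\int_B(\gamma|\nabla\zeta|^2+\rho_{\hat g}\zeta^2)$ controls the square of the $W^{1,2}$ norm of $\zeta$, and hence that of its trace. By scaling, the two caps contribute at least $c\,\eps^{n-2}(\zeta(-\ell)^2+\zeta(\ell)^2)$, with $c>0$ independent of $\eps$. In view of \eqref{robin}, $\Lambda_\gamma(g_\eps)>0$ for small $\eps$.

\emph{Eigenvalue and diameters.} The caps carry a fraction $O(\eps)$ of the volume. Extending the Neumann eigenfunction by constants over the caps gives $\lambda_1\le\nu(A)+O(\eps)$. It is clear that $D\le2\ell+O(\eps)$.

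Finally, let $U$ be admissible in the definition of $D_p$. After rescaling by $1/\eps$, the caps and the sections of the cylinder of length $\eps$ are uniformly bi-Lipschitz to fixed compact manifolds. Each of these pieces carries a fraction of the volume comparable to $\eps$. By Morrey's inequality, the oscillation of $U$ on each piece is $O(\eps^{1-1/p})$. The average $\bar U(t)$ of $U$ over $\{t\}\times\Sph^{n-1}$ satisfies
\[
\int_{-\ell}^\ell|\bar U'|^pA\,dt\le\int_{-\ell}^\ell A\,dt+O(\eps).
\]
H\"older's inequality now gives $\osc\bar U\le2\ell(\max A/\min A)^{1/p}+O(\eps)$. Since $\osc U\le\osc\bar U+O(\eps^{1-1/p})$, the proposition follows on taking $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}(ii)]
Take $\ell<\pi/2$ and $w=(\cos t)^{-1/(n-1)}$. Then $A=1/\cos t$ and
\[
(n-1)\frac{w''}w=1+\frac n{n-1}\tan^2t.
\]
The positive function $\zeta_0=\cos t$ satisfies
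\[
-\gamma A^{-1}(A\zeta_0')'-(n-1)\frac{w''}w\zeta_0=\left(\gamma-1+\left(\gamma-\frac n{n-1}\right)\tan^2t\right)\zeta_0\ge(\gamma-1)\zeta_0.
\]
Multiplying by $A\zeta^2/\zeta_0$ and integrating by parts, we get $J(\zeta)\ge(\gamma-1)\int\zeta^2A$ for all $\zeta\in W_0^{1,2}$. Since $\gamma>1$, Proposition \ref{caps} applies. On the other hand, the odd test function $\sin t$ shows that
\[
\nu(A)\le\frac{\int_{-\ell}^\ell\cos t\,dt}{\int_{-\ell}^\ell\sin^2t\,(\cos t)^{-1}dt}\longrightarrow0\qquad\text{as }\ell\to\frac\pi2.
\]
The diameters stay bounded, so $c(n,\gamma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}(iii) and Theorem \ref{optimal}(ii)]
Take $\ell=\pi/2$ and $w=\cosh\kappa t$, where $(n-1)\kappa^2=\gamma/2$. The function $\sqrt A$ is convex. For $\zeta\in W_0^{1,2}$ and $\xi=\sqrt A\,\zeta$, Wirtinger's inequality gives
\[
\int(\zeta')^2A=\int\left((\xi')^2+\frac{(\sqrt A)''}{\sqrt A}\,\xi^2\right)\ge\int\xi^2=\int\zeta^2A.
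\]
Hence $J(\zeta)\ge\frac\gamma2\int\zeta^2A$, and Proposition \ref{caps} applies. Testing with $\sin t$, we obtain
\begin{equation}\label{nu}
\nu(A)\le1+\frac{\int_{-\pi/2}^{\pi/2}A\cos2t\,dt}{\int_{-\pi/2}^{\pi/2}A\sin^2t\,dt}.
\end{equation}
The numerator is negative, because $A$ is even and strictly increasing in $|t|$. Thus $\nu(A)<1$. As $2\ell=\pi$, this proves $c(n,\gamma)<\pi^2$.

As $\gamma\to0$ we have $A=1+\gamma t^2/4+O(\gamma^2)$. Since $\int_{-\pi/2}^{\pi/2}t^2\cos2t\,dt=-\pi/2$, inequality \eqref{nu} gives $\nu(A)\le1-\gamma/4+O(\gamma^2)$. For $p=1/\gamma>n$ we also have $(\max A/\min A)^{1/p}=1+O(\gamma^2)$. Proposition \ref{caps} with $\tau=\gamma^2$ now yields a metric with $\Lambda_\gamma>0$ and
\[
\lambda_1D_{1/\gamma}^2\le\left(1-\frac\gamma4+O(\gamma^2)\right)\pi^2.
\]
For small $\gamma$ the right side is at most $(1-\gamma/5)\pi^2$.
\end{proof}

\end{document}
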